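\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Fl}{{\mathbb F}\ell}
\newcommand{\adot}{a_\bullet}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\demph}[1]{{\sl #1}}

\title[Lower bounds in numerical Schubert calculus]{Lower bounds for homotopy continuation in Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
 Straight-line homotopies solve random dense polynomial systems in polynomial time per
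 solution.
 We show that this fails in Schubert calculus, even for problems with one solution.
 The solution path of a random homotopy can have length $(n!)^{1/2+o(1)}$ on the manifold of
 flags in $\C^n$, and exponential length on a Grassmannian.
 For a third family of problems, every straight line chosen independently of a random target
 gives a path of superpolynomial length.
 We also express the mean square speed of the paths for any Schubert problem in terms of
 intersection numbers, and we show that deciding the reality of solutions is PosSLP-hard.
\end{abstract}
\maketitle

\section*{Introduction}

A homotopy algorithm solves a system of equations by deforming a solved system into it and
following the solutions.
Its cost depends on the number of paths and on the work needed for each.
For dense polynomial systems the second factor is well understood.
The program of Shub and Smale~\cite{SS} led to the solution of Smale's 17th
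problem~\cite{BP,BC,Lairez}, and in particular a path of the straight-line homotopy between
two random systems can be followed, with a certificate, in polynomially many steps on average.
There is a similar theory for the eigenvalue problem~\cite{ABBCS}.

In Schubert calculus, attention has centered on the first factor.
The Pieri and Littlewood-Richardson homotopies~\cite{HSS,LMSVV} follow one path for each
solution.
So does any homotopy that moves the reference flags between two general positions, and such
homotopies are used to compute Galois groups~\cite{LS}.
The number of these paths is now given by positive rules on every flag manifold of
type~$A$~\cite{HY,Lam}.
Hauenstein, Hein, and Sottile~\cite{HHS} wrote every Schubert problem as a square system (see
also~\cite{HS17}), so that the paths may be followed by certified algorithms such as that
of~\cite{BL}.
This leaves the question of what one path costs.
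By analogy with dense systems, one might hope for a bound that is polynomial in the size of the
problem, at least for random flags.

We show that there is no such bound.
The obstruction is the length of the solution path in the flag manifold, so no change of
formulation removes it.
For a problem with one solution on the manifold of complete flags in $\C^n$, a random
straight-line homotopy has a path of length $(n!)^{1/2+o(1)}$ with overwhelming probability.
On Grassmannians the length can be exponential in $n$.
A problem whose Galois group is the full symmetric group shows similar growth in mean square.
One might respond by choosing a special start instance, or by moving the flags one at a time in
a good order.
Our main result, Theorem~\ref{th:main}, gives problems for which every such choice fails.

These are lower bounds for path following, and not for all algorithms.
Our problems with one solution can be solved by linear algebra.
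Whether some algorithm finds one solution of every Schubert problem in polynomial time is a
question that we leave open.

The closest earlier work concerns upper bounds.
Malajovich~\cite{Mal} bounded the cost of sparse homotopies using a mixed area, whose role is
like that of the intersection number in Theorem~\ref{th:mean}.
B\"urgisser and Lerario~\cite{BuLe} used integral geometry to count real solutions of random
Schubert problems.
The growth in our examples resembles that of the condition number of a random triangular
matrix~\cite{VT}.
The solution of a linear system, however, moves on a curve of low degree along any line of
systems, so its path is short.

Section~\ref{S:homotopy} computes the mean square speed of solution paths and relates their
length to condition numbers.
In Section~\ref{S:towers} we construct towers of Schubert conditions, in which each stage
amplifies the motion of the one before.
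In Section~\ref{S:every} we arrange that every reference subspace drives the bottom of a tower,
which gives the main result.
Section~\ref{S:real} uses towers with special flags to show that reality is hard to certify in
the worst case.

\section{Straight-line homotopies for Schubert problems}\label{S:homotopy}

Let $V=\C^n$ with its Hermitian inner product.
We write $\|\cdot\|$ for the Euclidean norm of a vector, a matrix, or a tuple of matrices, and
$\|\cdot\|_\op$ for the operator norm.
A vector or matrix is \demph{Gaussian} if its entries are independent with density
$\pi^{-1}e^{-|z|^2}$.

\subsection{Random instances}

Let $\Fl(\adot;n)$ be the manifold of flags $x=(x_a)_{a\in\adot}$ in $V$ with $\dim x_a=a$.
The \demph{velocity} of a moving subspace $H$ is a linear map $H\to V/H\simeq H^\perp$.
The \demph{speed} of a moving flag is $(\sum_a\|\eta_a\|^2)^{1/2}$, where $\eta_a$ is the
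velocity of $x_a$.
Let $\sigma_a$ be the class of the divisor $\{x\mid\det(A|_{x_a})=0\}$, for $A$ an $a\times n$
matrix of full rank.
Our metric is the Fubini-Study metric of the embedding with hyperplane class
$\omega:=\sum_{a\in\adot}\sigma_a$, and a curve of degree $d$ has area $\pi d$.

A \demph{Schubert problem} is a list $X_1,\dotsc,X_s$ of Schubert varieties whose codimensions
sum to $\dim\Fl(\adot;n)$.
We specify the reference flag of $X_i$ by a matrix $A_i$ with $n$ columns, its subspace of
codimension $j$ being the kernel of the first $j$ rows.
If $X_i$ depends only on the subspace of codimension $d$, we call it a
\demph{subspace condition} and let $A_i$ have $d$ rows.
The tuple $A=(A_1,\dotsc,A_s)$ is an \demph{instance}, and it is \demph{random} if the $A_i$ are
independent and Gaussian.
By Kleiman's theorem~\cite{Kl}, a general instance has $c:=\int\prod_i[X_i]$ solutions, all of
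them transverse.
We assume that $c>0$.

The \demph{straight-line homotopy} from $Z$ to $A$ is $(1-t)Z+tA$ for $0\leq t\leq 1$.
Scaling does not change the flags, so we may also parametrize it as
\[
  \cos\theta\cdot Z+\sin\theta\cdot A\quad(0\leq\theta\leq\pi/2)
  \qquad\mbox{or}\qquad A+\tau Z\quad(0\leq\tau\leq\infty)\,.
\]

\subsection{The mean square speed}

Let the subspace of codimension $j$ in the $i$th reference flag move in the pencil between its
two neighbors.
Either $X_i$ does not move, and we set $\delta_{i,j}:=0$, or it sweeps out birationally a
Schubert variety $X_{i,j}$ of one higher dimension~\cite[\S2.1]{Brion}, and we set
\[
   \delta_{i,j}\ :=\ \int\omega\cdot[X_{i,j}]\cdot\prod_{l\neq i}[X_l]\,.
\]
Define $\delta:=\sum_{i,j}j\cdot\delta_{i,j}$.

\begin{theorem}\label{th:mean}
 Let $Z$ and $A$ be independent random instances of a Schubert problem, and let
 $x^1(\theta),\dotsc,x^c(\theta)$ be the solution paths of the straight-line homotopy.
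 For every $\theta$,
 \[
   \E\sum_{l=1}^c\|\dot x^l(\theta)\|^2\ =\ \delta\,.
 \]
 In particular, the mean length of a solution path is at most $\frac{\pi}{2}\sqrt{\delta/c}$.
\end{theorem}

\begin{proof}
 Let $Y$ be the product of the $s$ manifolds of complete reference flags and let
 $\mathcal X\subset Y\times\Fl(\adot;n)$ be the variety of flags together with a solution.
 It is irreducible, and the projection $f\colon\mathcal X\to Y$ is generically finite.
 Hence the fibers of $f$ are finite outside a subset of $Y$ of codimension at least two.
 Set $\Theta:=f_*(\omega\cap[\mathcal X])$.
 By Kleiman's theorem for the action of $\GL(V)^s$ on $Y$, the pullback of $\mathcal X$ to a
 general translate of a curve $\gamma\colon\P^1\to Y$ is a generically reduced curve, finite over
 $\P^1$, whose degree with respect to $\omega$ is $\Theta\cdot\gamma$.
 For the pencil $\gamma_{i,j}$ described above, this degree is $\delta_{i,j}$.

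 On a general line of instances, the maximal minors of the first $j$ rows of the $i$th matrix
 are forms of degree $j$ with no common zero.
 Such a line therefore has class $\sum j\,[\gamma_{i,j}]$ in $Y$, and its solutions form a curve
 of area $\pi\delta$.
 As $\P^1$ has area $\pi$, the sum of the squared speeds of the solutions has average $\delta$
 over the complex line spanned by $Z$ and $A$.
 The law of $(Z,A)$ is invariant under $U(2)$, so the expectation of this sum is the same at all
 points of $\P^1$.
 This proves the formula, as $(\cos\theta:\sin\theta)$ has unit speed.
 The last statement is the Cauchy-Schwarz inequality.
\end{proof}

\begin{example}
 If all $k(n{-}k)$ conditions of a problem on $\Gr(k,n)$ are divisors, then $\delta_{i,k}=c$ and
 $\delta/c=k^2(n{-}k)$.
 These problems have short paths on average, however many solutions they have.
 For the $2$-planes meeting four $4$-planes in $\C^8$, we have $c=4$ and $\delta_{i,4}=6$, so
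 the mean square speed is $\delta/c=24$.
 \hfill{$\diamond$}
\end{example}

\subsection{From condition numbers to long paths}

Suppose now that $c=1$.
The solution $x(A)$ is a rational function of the instance.
The \demph{partial condition number} $\kappa_i(A)$ is the operator norm of the derivative of $x$
with respect to $A_i$.
For general $A$, the map $\tau\mapsto x(A+\tau Z)$ extends holomorphically to all
$\tau\in\P^1$.

A \demph{step} is an open disc in the $\tau$-plane, with real center, whose image lies in a ball
of radius $\pi/4$ in the flag manifold.
This models one step of a certified path tracker, which encloses the solution by estimates
that depend on the distance from $\tau$ to the center.
We say that the path over a real interval is \demph{$\Lambda$-long} if its length is at least
$\Lambda$ and the interval cannot be covered by fewer than $\Lambda$ steps.

We record three elementary estimates.

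\begin{lemma}\label{L:small}
 Let $0<\epsilon\leq1$, let $a,b$ be vectors, and let $T$ be a linear map defined on $\C^d$.
 \begin{enumerate}
  \item If $\zeta$ is uniform on the unit circle, then
        $\Prob(\|\zeta a+b\|<\epsilon\|a\|)\leq\epsilon$.
        Consequently $\E\|\zeta a+b\|^{-1/2}\leq2\|a\|^{-1/2}$.
  \item If $u$ is a uniform unit vector, then $\Prob(\|Tu\|<\epsilon\|T\|_\op)\leq d\epsilon^2$.
  \item If $g$ is Gaussian, then $\Prob(\|Tg+b\|<\epsilon\|T\|_\op)\leq\epsilon^2$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Project to $\C a$ in (1), and to a top singular direction of $T$ in (2) and (3).
 A disc of radius $\epsilon$ contains at most a fraction $\epsilon$ of the unit circle, we have
 $\Prob(|u_1|<\epsilon)=1-(1-\epsilon^2)^{d-1}$, and the density of $g_1$ is at most $1/\pi$.
\end{proof}

\begin{proposition}\label{P:long}
 Consider a Schubert problem with one solution whose $i$th condition is a subspace condition.
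 Let $A$ be random, and suppose that $\Prob(\kappa_i<\Lambda)\leq\epsilon\leq\frac{1}{2n}$.
 Fix a tuple $Z$ with $\|Z\|=1$ and a number $0<\tau_0\leq1$.
 With probability at least $1-10\sqrt\epsilon$, the path $x(A+\tau Z)$ for
 $0\leq\tau\leq\tau_0$ is $\frac14\tau_0\Lambda'$-long, where
 $\Lambda':=\epsilon^3\Lambda\|Z_i\|/n$.
\end{proposition}

\begin{proof}
 We first bound the speed at $\tau=0$.
 Let $U$ and $R$ be unitary.
 Replacing $A_i$ by $UA_iR$ and every other $A_l$ by $A_lR$ preserves the law of $A$ and moves
 the solution by an isometry.
 Thus the speed $\|Dx(A)Z\|$ has the same law as $\|Dx(A)Z'\|$, where $Z'_i=UZ_iR$ and
 $Z'_l=Z_lR$, with $U$ and $R$ Haar distributed and $A,U,R$ independent.

 Fix $A$.
 There is a linear form of norm one whose composition with $\partial x/\partial A_i$ is
 $W\mapsto\operatorname{tr}(TW)$, where $\|T\|=\kappa_i$.
 Write $Z_i=\rho\,uv^*+W$ with $u,v$ unit vectors, $\rho=\|Z_i\|_\op$, and $u^*W=0$.
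 We may precede $U$ by the map that multiplies $u$ by a uniform phase $\zeta$ and fixes
 $u^\perp$.
 The value of our linear form on $Dx(A)Z'$ is then $\zeta\rho\,v^*RTUu$ plus a term not
 involving $\zeta$.
 The vectors $Uu$ and $R^*v$ are independent and uniform.
 By Lemma~\ref{L:small}(1) and two uses of (2), this value has modulus at least
 \[
   \epsilon^3\rho\,\|T\|_\op\ \geq\ \epsilon^3\|Z_i\|\,\kappa_i/n
 \]
 except with probability $\epsilon+2n\epsilon^2$.
 Hence the speed at $\tau=0$ is less than $\Lambda'$ with probability at most $3\epsilon$.

 For $0\leq\tau\leq 1$, the density of $A+\tau Z$ with respect to the law of $A$ has second
 moment $e^{2\tau^2}$.
 By the Cauchy-Schwarz inequality, the speed at $\tau$ is less than $\Lambda'$ with probability
 at most $e\sqrt{3\epsilon}\leq5\sqrt\epsilon$.
 By Fubini's theorem and Markov's inequality, with probability at least $1-10\sqrt\epsilon$ the
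 speed is at least $\Lambda'$ on a set $G\subset[0,\tau_0]$ of measure at least $\tau_0/2$.
 This bounds the length.

 A ball of radius $\pi/4$ in projective space is the unit ball of an affine chart, in which the
 Fubini-Study metric is at most the Euclidean metric.
 By Cauchy's estimate, the speed at a point of a step is at most the inverse of its distance to
 the boundary.
 Each step therefore covers a subset of $G$ of measure at most $2/\Lambda'$.
\end{proof}

\section{Towers of Schubert conditions}\label{S:towers}

We construct Schubert problems whose solution is built one vector at a time, and we show that
the velocity grows by a definite factor with each new vector.

\subsection{Towers}

A \demph{tower} is a chain $0=x_0\subset x_1\subset x_2\subset\dotsb$ obtained as follows.
At stage $t$ we are given $t\times n$ matrices $A_{t,1},\dotsc,A_{t,N_t}$ and a subspace
$E_t\supset x_{t-1}$ of dimension $t+N_t$ that does not depend on the matrices of stage $t$ or
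later.
For general matrices each $h_{t,i}:=x_{t-1}+\ker A_{t,i}$ is a general hyperplane containing
$x_{t-1}$, and we set
\[
   x_t\ :=\ E_t\cap h_{t,1}\cap\dotsb\cap h_{t,N_t}\,,
\]
which has dimension $t$.
Since $A_{t,i}$ is injective on $x_{t-1}$, for any $H\supset x_{t-1}$ we have
 \begin{equation}\label{Eq:rank}
   \rank(A_{t,i}|_H)<t\quad\mbox{if and only if}\quad H\subset h_{t,i}\,.
 \end{equation}

\begin{example}\label{Ex:flag}
 Take $E_t=V$ and $N_t=n{-}t$.
 By~\eqref{Eq:rank}, the tower is the unique solution of the Schubert problem
 $\sigma_1^{n-1}\sigma_2^{n-2}\dotsb\sigma_{n-1}$ on the manifold of complete flags, whose
 conditions are $\det(A_{t,i}|_{x_t})=0$.
 \hfill{$\diamond$}
\end{example}

\begin{example}\label{Ex:Grass}
 Let $n=(m{+}1)k$ and let $F^1\subset\dotsb\subset F^k=V$ be members of a reference flag with
 $\dim F^t=(m{+}1)t$.
 Consider the $H\in\Gr(k,n)$ such that
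 \[
   \dim H\cap F^t\geq t\quad\mbox{and}\quad\rank(A_{t,i}|_H)<t
   \qquad\mbox{for } t=1,\dotsc,k\ \mbox{ and }\ i=1,\dotsc,m\,.
 \]
 The conditions involving the $F^t$ define one Schubert variety of codimension $mk(k{-}1)/2$.
 The condition involving $A_{t,i}$ has codimension $k{-}t{+}1$.
 The total is $mk^2=k(n{-}k)$, so this is a Schubert problem.

 Form the tower with $N_t=m$ and $E_t=F^t\cap\bigcap_{r<t,\,i}h_{r,i}$.
 Inductively, the hyperplanes of stages $r<t$ are independent on $F^{t-1}$, so that
 $\dim E_t=t+m$.
 By~\eqref{Eq:rank}, $x_k$ is a solution.
 Conversely, if a solution $H$ contains $x_{t-1}$, then it lies in $h_{r,i}$ for all $r\leq t$.
 Then $H\cap F^t\subset x_t$, and so $H\supset x_t$.
 Thus $x_k$ is the only solution.
 \hfill{$\diamond$}
\end{example}

\subsection{Growth of velocities}

We estimate a negative moment, as such estimates multiply along a tower and control the
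probability that the velocity is small.

\begin{lemma}\label{L:growth}
 There is an absolute constant $C_0\geq1$ with the following property.
 Let $t,N\geq2$, and let $H(\tau)\subset E(\tau)$ be holomorphic families of subspaces of $V$ of
 dimensions $t{-}1$ and $t{+}N$.
 Let $A_1,\dotsc,A_N$ be independent Gaussian $t\times n$ matrices, and set
 $H'(\tau):=E(\tau)\cap\bigcap_i(H(\tau)+\ker A_i)$.
 If $\eta\neq0$ and $\eta'$ are the velocities of $H$ and $H'$ at $\tau=0$, then
 \[
   \E\,\|\eta'\|_\op^{-1/2}\ \leq\ C_0\,N^{-1/4}\,\|\eta\|_\op^{-1/2}\,.
 \]
\end{lemma}

\begin{proof}
 Write $H,H',E$ for the subspaces at $\tau=0$.
 Write $\Gamma_d$ for a variable distributed as the squared norm of a Gaussian vector in $\C^d$.

 Let $B_i$ and $C_i$ be the restrictions of $A_i$ to $H$ and $H^\perp$.
 Choose a unit row vector $p_i$, depending only on $B_i$, with $p_iB_i=0$.
 The hyperplane $H+\ker A_i$ is the kernel of $\varphi_i:=p_iA_i$.
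 The forms $\varphi_i$ are the rows of a Gaussian map $\Phi\colon H^\perp\to\C^N$, which is
 independent of all the $B_i$ and $(I-p_i^*p_i)C_i$.
 Let $v$ be a unit vector, depending only on $\Phi$, that spans the kernel of $\Phi$ on
 $E\cap H^\perp$.
 Then $H'=H\oplus\C v$.

 Let $a_i\in H$ be the vector with $A_ia_i=A_iv$, that is,
 $a_i=(B_i^*B_i)^{-1}B_i^*C_iv$.
 The $a_i$ are independent of each other and of $\Phi$, and each has a unitarily invariant law.
 Given $B_i$, a coordinate of $a_i$ in an orthonormal basis is normal, with variance the inverse
 squared distance from one column of $B_i$ to the span of the other $t{-}2$ columns in $\C^t$.
 So this coordinate is distributed as $g/\sqrt{\Gamma_2}$, with $g$ an independent Gaussian.
 This law does not depend on $t$ or $n$.

 We next determine $w:=\eta'(v)\in H'^\perp$.
 The line $H'(\tau)\cap\ker A_i$ is spanned by $v-a_i$ when $\tau=0$, and it stays in
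 $\ker A_i$.
 Hence $\varphi_i$ vanishes on $\eta'(v-a_i)$.
 As $\eta'(a_i)\equiv\eta(a_i)$ modulo $H'$,
 \begin{equation}\label{Eq:velocity}
   \varphi_i(w)\ =\ \varphi_i(\eta\,a_i)\qquad\mbox{for } i=1,\dotsc,N\,.
 \end{equation}
 The component of $w$ in $E^\perp$ is the velocity of $E$ applied to $v$.
 Since $\Phi$ is bijective on $E\cap H'^\perp$, this and~\eqref{Eq:velocity} determine $w$.

 Choose unit vectors $f\in H$ and $e\in H^\perp$ with $\eta f=\|\eta\|_\op\,e$.
 Write $a_i=\alpha_if+a_i'$ with $a_i'\perp f$, and set
 \[
   \gamma\ :=\ \Phi e\qquad\mbox{and}\qquad b\ :=\ (\alpha_1\gamma_1,\dotsc,\alpha_N\gamma_N)\,.
 \]
 Then $w=\|\eta\|_\op\,w_1+w_2$, where $w_1\in E\cap H'^\perp$ solves $\Phi w_1=b$ and $w_2$
 does not involve the $\alpha_i$.
 Multiplying all the $\alpha_i$ by one phase preserves the joint law of $\Phi$ and the $a_i$.
 By Lemma~\ref{L:small}(1),
 \begin{equation}\label{Eq:phase}
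   \E\|w\|^{-1/2}\ \leq\ 2\,\|\eta\|_\op^{-1/2}\,\E\|w_1\|^{-1/2}\,.
 \end{equation}

 Let $E'$ be the orthogonal projection of $E\cap H^\perp$ to $e^\perp$, which has dimension $N$
 or $N{+}1$.
 Let $\Psi\colon E'\to\gamma^\perp$ be $\Phi$ followed by the orthogonal projection to
 $\gamma^\perp$, and let $b'$ be the projection of $b$.
 Given $\gamma$ and the $\alpha_i$, the map $\Psi$ is Gaussian with $N{-}1$ rows.
 It sends the projection of $w_1$ to $b'$.
 Take an orthonormal basis of $\gamma^\perp$ that begins with $b'/\|b'\|$.
 Then $\|b'\|$ is at most $\|w_1\|$ times the distance from the first row of $\Psi$ to the span of
 the other $N{-}2$ rows.
 The square of this distance is a variable $\Gamma_2$ or $\Gamma_3$ independent of $b'$.
 Therefore
 \begin{equation}\label{Eq:w1}
   \E\|w_1\|^{-1/2}\ \leq\ 3^{1/4}\,\E\|b'\|^{-1/2}\,.
 \end{equation}

 Finally, with $M:=\lfloor N/2\rfloor$, we have
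 \[
   \|b'\|^2\ =\ \min_{z\in\C}\,\sum_i|\gamma_i|^2|\alpha_i-z|^2\ \geq\ \xi_1+\dotsb+\xi_M\,,
 \]
 where $\xi_j:=\frac12\min(|\gamma_{2j-1}|^2,|\gamma_{2j}|^2)\,|\alpha_{2j-1}-\alpha_{2j}|^2$.
 The $\xi_j$ have a common law that involves no parameters.
 Given the two variables $\Gamma_2$, the difference $\alpha_{2j-1}-\alpha_{2j}$ is normal with
 variance at least $1/\Gamma_2$, and it follows that $\E\,\xi_j^{-1/4}$ is finite.
 By convexity, $\E\|b'\|^{-1/2}\leq M^{-1/4}\,\E\,\xi_1^{-1/4}$.
 As $\|\eta'\|_\op\geq\|w\|$, the lemma follows from~\eqref{Eq:phase} and~\eqref{Eq:w1}.
\end{proof}

\subsection{Long solution paths}

Lemma~\ref{L:growth} and Proposition~\ref{P:long} give our first lower bounds.
We write $Z_{1,1}$ for the matrix of an instance $Z$ in the position of $A_{1,1}$.

\begin{theorem}\label{th:towers}
 There are absolute constants $C$ and $m$ such that the following hold for all large $n$ and
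 $k$.
 \begin{enumerate}
  \item In the problem of Example~\ref{Ex:flag}, fix $Z\neq0$ with
   $\|Z_{1,1}\|\geq2^{-n}\|Z\|$.
   With probability at least $1-2^{-n}$, the path of the straight-line homotopy from $Z$ to a
   random instance is $C^{-n}\sqrt{n!}$-long.
  \item If instead $Z$ is an independent random instance, then with probability at least
   $1-2^{2-n}$ the length of this path lies between $C^{-n}\sqrt{n!}$ and $C^n\sqrt{n!}$.
  \item In the problem of Example~\ref{Ex:Grass} on $\Gr(k,(m{+}1)k)$, fix $Z\neq0$ with
   $\|Z_{1,1}\|\geq2^{-k}\|Z\|$.
   With probability at least $1-2^{-k}$, the path of the straight-line homotopy from $Z$ to a
   random instance is $2^k$-long.
 \end{enumerate}
\end{theorem}

\begin{proof}
 In either tower, let $v$ be a unit vector in $x_1$.
 Replace $A_{1,1}$ by $A_{1,1}+\tau v^*$, keep the other matrices fixed, and let $\eta_t$ be the
 velocity of $x_t$.
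 Differentiating the equation of $x_1$ gives $A_{1,1}\eta_1(v)=-1$, so
 $\E\|\eta_1\|_\op^{-1/2}\leq\E\|A_{1,1}\|^{1/2}\leq n^{1/4}$.
 Applying Lemma~\ref{L:growth} at each stage, conditionally on the earlier ones, gives
 \[
   \E\|\eta_r\|_\op^{-1/2}\ \leq\ n^{1/4}\,C_0^{r-1}\,(N_2\dotsb N_r)^{-1/4}\,,
 \]
 where $r=n{-}2$ in Example~\ref{Ex:flag} and $r=k$ in Example~\ref{Ex:Grass}.
 The partial condition number for $A_{1,1}$ is at least $\|\eta_r\|_\op$.
 By Markov's inequality, the hypothesis of Proposition~\ref{P:long} holds with
 \[
   \Lambda\ =\ \epsilon^2\,n^{-1/2}\,C_0^{-2(r-1)}\sqrt{N_2\dotsb N_r}\,.
 \]
 Scale $Z$ to have norm one and take $\tau_0=1$.
 For (1), take $\epsilon=4^{-n}/100$ and note that $N_2\dotsb N_r=(n{-}2)!$.
 For (3), take $\epsilon=4^{-k}/100$ and any $m\geq2^{26}C_0^4$.

 For (2), a random $Z$ satisfies the hypothesis of (1) except with probability
 $n^44^{-n}\leq2^{-n}$, by Lemma~\ref{L:small}(2).
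 For the upper bound, let $d_t$ be the degree of $x_t$ along a general line of instances.
 The equation of $h_{t,i}$ has degree at most $d_{t-1}+t$, so $d_t\leq(n{-}t)(d_{t-1}+t)$.
 This gives $d_t\leq\sum_{j<n}j\,(n{-}j)!\leq n!$, and so $\delta=\sum_td_t\leq n\cdot n!$.
 Now apply Theorem~\ref{th:mean} and Markov's inequality.
\end{proof}

\subsection{A problem with full symmetric Galois group}

A tower can be solved one stage at a time.
Moving one condition from its bottom to its top destroys this structure, but the paths remain
fast in mean square.

\begin{theorem}\label{th:symmetric}
 For $n\geq4$, the Schubert problem
 \[
   \sigma_1^{n-2}\,\sigma_2^{n-2}\,\sigma_3^{n-3}\dotsb\sigma_{n-2}^2\,\sigma_{n-1}^2
 \]
 on the manifold of complete flags has $c=(n{-}2)!$ solutions, its Galois group is $S_c$, and the
 mean square speed $\delta/c$ of its paths is at least $n!/2^n$.
\end{theorem}

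\begin{proof}
 Forgetting $x_t$ in a flag $x_1\subset\dotsb\subset x_t$ is a $\P^N$-bundle $p$, where
 $N=n{-}t$.
 Write $\sigma_t=\sigma_{t-1}+\xi$ and let $S$ be the tautological bundle with fiber $x_{t-1}$.
 Then $p_*\xi^{N+j}=c_j(S)$ and $c_1(S)=-\sigma_{t-1}$, so that
 \[
   p_*\sigma_t^{N+1}\ =\ N\sigma_{t-1}\qquad\mbox{and}\qquad
   p_*\sigma_t^{N+2}\ =\ \tfrac12(N{+}2)(N{-}1)\,\sigma_{t-1}^2+c_2(S)\,.
 \]
 The first formula gives $c=(n{-}2)!$.
 For each of the $n{-}2$ conditions $\sigma_1$, the number $\delta_{i,1}$ is at least the
 intersection number obtained by replacing that condition with $\sigma_{n-2}$.
 We evaluate this by the first formula for $t=n{-}1$ and the second for $t=n{-}2,\dotsc,2$.
 As $c_2(S)$ is a Schubert class or zero, discarding it gives a lower bound.
 Thus
 \[
   \delta\ \geq\ (n{-}2)\prod_{N=2}^{n-2}\frac{(N+2)(N-1)}{2}
   \ =\ \frac{n!\,(n{-}2)!}{6\cdot2^{n-3}}\ \geq\ c\cdot\frac{n!}{2^n}\,.
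 \]

 Now omit one condition $\sigma_{n-1}$.
 The conditions $\sigma_1$ confine $x_1$ to a $2$-plane $\Pi$.
 A stage of the tower degenerates only when a matrix of size $t\times(t{-}1)$ or
 $N\times(N{+}1)$ drops rank, which happens in codimension two.
 For general data, every $x_1\in\P(\Pi)$ therefore extends to a unique flag, and these flags form
 an irreducible curve.
 A general flag on this curve has $x_{n-1}\not\supset\Pi$, and then $x_1=x_{n-1}\cap\Pi$.
 So $x\mapsto x_{n-1}$ maps the curve birationally to its image in $\P(V^*)$.
 The omitted condition is a general hyperplane in $\P(V^*)$, and moving it induces all
 permutations of the solutions~\cite[Ch.~III, \S1]{ACGH}.
\end{proof}

\section{A Schubert problem with no good direction}\label{S:every}

Theorem~\ref{th:towers} needs the bottom of the tower to move while the rest is in random
position.
It says nothing about a homotopy that moves the first stage to its target, then the second, and
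so on.
We now exclude all such strategies.
The idea is to place the tower in a small subspace $L$ and to use each reference subspace a second
time, to cut out a vector that determines the bottom of the tower.

\subsection{The problem}

Let $q\geq5$ and set
\[
   n\ :=\ 1+\sum_{t=2}^{q-1}t(q{-}t)\ =\ \tfrac16(q^3-7q+12)\,.
\]
An instance consists of an $(n{-}q)\times n$ matrix $A_L$, a $q\times n$ matrix $A_0$, and
$t\times n$ matrices $A_{t,i}$ for $2\leq t\leq q{-}1$ and $1\leq i\leq q{-}t$.
Let $L$, $K_0$, and $K_{t,i}$ be their kernels, so that $\dim L=q$.
Let $\mathcal P_q$ be the problem of finding the flags $x\in\Fl(1,\dotsc,q;n)$ such that
 \begin{equation}\label{Eq:hidden}
  \begin{gathered}
   \dim x_q\cap L\ \geq\ q{-}1\,,\qquad x_2\cap K_0\ \neq\ 0\,,\\
   x_1\subset K_{t,i}\quad\mbox{and}\quad\dim x_{t+1}\cap K_{t,i}\ \geq\ 2
   \qquad\mbox{for all } t,i\,.
  \end{gathered}
 \end{equation}
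These are subspace conditions of codimensions $(q{-}1)(n{-}q{-}1)$, $q{-}1$, and $t{+}1$.
Their sum is $(q{-}1)(n{-}q{-}1)+(n{-}1)+\binom q2$, which is the dimension of the flag manifold.

A general instance has one solution, which we describe.
The $A_{t,i}$ have $n{-}1$ rows in all, so $x_1=\bigcap K_{t,i}$ is spanned by a unit vector
$v\notin L$.
By the first condition, $x_{t+1}=\C v\oplus y_t$ for a complete flag $y$ in $L$.
The line $K_0\cap(\C v\oplus L)$ is spanned by a unit vector $w$, and we write
 \begin{equation}\label{Eq:w}
   w\ =\ \alpha v+b\quad\mbox{with } b\in L\,,\qquad\mbox{so that}\quad A_0(\alpha v+b)\ =\ 0\,.
 \end{equation}
The second condition says that $y_1=\C b$.
The remaining ones say that $\det(A_{t,i}|_{y_t})=0$.
Thus $y$ is obtained from $y_1$ by stages $2,\dotsc,q{-}1$ of the tower of
Example~\ref{Ex:flag}, carried out in $L$.

\begin{lemma}\label{L:all}
 There is an absolute constant $C$ such that, for large $q$, each partial condition number of a
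 random instance of $\mathcal P_q$ is at least $C^{-q}\sqrt{q!}$ except with probability
 $8^{-q}$.
\end{lemma}

\begin{proof}
 Set $\epsilon:=8^{-q}$ and call an event \demph{rare} if its probability is at most $16^{-q}$
 for large $q$.
 For each condition number we exclude at most ten rare events.

 It is rare that $\|A\|>1/\epsilon$, by Markov's inequality.
 Let $d\geq n{-}1$.
 The projection of a uniform unit vector in $\C^d$ to a fixed $q$-plane has squared norm greater
 than $\frac12$ with probability $2^{1-d}\sum_{j<q}\binom{d-1}{j}$.
 This event is rare, as $n\sim q^3/6$.
 The line $\C v$ is uniform and independent of $L$, so we may assume that its angle with $L$ is
 at least $\pi/4$.
 Then
 \begin{equation}\label{Eq:angle}
   \|a+zv\|\ \geq\ \|a\|/\sqrt2\qquad\mbox{for all } a\in L\mbox{ and } z\in\C\,.
 \end{equation}
 Given all matrices other than $A_0$, the line $\C w$ is uniform in $\C v\oplus L$.
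 Now $|\alpha|$ and $\|b\|$ are at least the distances from $w$ to $L$ and to $\C v$.
 By Lemma~\ref{L:small}(2) we may assume that $|\alpha|\geq\epsilon$ and $\|b\|\geq\epsilon$.

 \medskip\noindent{\it The matrix $A_0$.}
 Let $G$ be the operator norm of the derivative of $y_{q-2}$ with respect to $y_1$ in the tower
 in $L$.
 Given $L$, the restrictions $A_{t,i}|_L$ are independent and Gaussian.
 For any fixed line $y_1$, Lemma~\ref{L:growth} gives $\E\,G^{-1/2}\leq C_0^q((q{-}2)!)^{-1/4}$.
 Hence $G$ is less than
 \[
   G_0\ :=\ (32\,C_0)^{-2q}\sqrt{(q{-}2)!}
 \]
 with probability at most $32^{-q}$.
 The same bound holds for an independent uniform line $y_1$.

 The actual line $y_1$ is not independent of the $A_{t,i}$.
 Given all matrices other than $A_0$, it is distributed as the span of the projection to $L$,
 along $v$, of a Gaussian vector in $\C v\oplus L$.
 By~\eqref{Eq:angle} this projection has covariance between $I$ and $2I$.
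 Its density is thus at most $2^q$ times that of a normal vector with covariance $2I$, whose span
 is uniform.
 So $G<G_0$ is rare.

 For $g\in\C^q$, let $T(g)$ be the velocity of $x$ when $A_0$ moves with velocity $gw^*$.
 By~\eqref{Eq:w}, the motion of $y_1$ is then determined by
 \begin{equation}\label{Eq:kick}
   A_0(\dot\alpha v+\dot b)\ =\ -g\,.
 \end{equation}
 The linear map $T$ depends on $A_0$ only through its restriction to $\C v\oplus L$.
 Any unit tangent vector at $y_1$ is given by some $\dot b\in L$ with
 $\|\dot b\|=\|b\|\leq\sqrt2$, and it is produced by $g=-A_0\dot b$.
 By~\eqref{Eq:angle}, the speed of $x_{q-1}=\C v\oplus y_{q-2}$ is at least $1/\sqrt2$ times that
 of $y_{q-2}$.
 Therefore
 \begin{equation}\label{Eq:T}
   \kappa_0\ \geq\ \|T\|_\op\ \geq\ \frac{G}{2\|A\|}\ \geq\ \tfrac12\epsilon\,G_0\,.
 \end{equation}

 Let $A_0'$ be the restriction of $A_0$ to $(\C v\oplus L)^\perp$.
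 Given all the other data, $A_0'$ is Gaussian, while $x$, $T$, $\alpha$, and $b$ are fixed.
 We use $A_0'$ to transfer the bound~\eqref{Eq:T} to the other matrices.

 \medskip\noindent{\it A matrix $A_{t,i}$.}
 Let $r$ be its first row.
 Let $u\perp v$ be a unit vector annihilated by the other $n{-}2$ rows of the matrices
 $A_{t',i'}$, chosen as a function of those matrices.
 Given $v$ and $L$, the line $\C u$ is uniform in $v^\perp$.
 We may therefore assume that the component $u'$ of $u$ orthogonal to $\C v\oplus L$ has norm at
 least $1/\sqrt2$.

 Move $r$ with a velocity $\dot r$ that vanishes on $L$ and satisfies $\dot r(v)=-r(u)$.
 We can take $\|\dot r\|\leq\sqrt2\,\|A\|$.
 Then $\dot v=u$, and the matrices of the tower in $L$ do not move.
 Differentiating~\eqref{Eq:w} gives~\eqref{Eq:kick} with $g=\alpha A_0u$.
 The velocity of $x$ is thus $\alpha\,T(A_0'u')$ plus terms that do not involve $A_0'$.
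 By Lemma~\ref{L:small}(3), it is rare that its norm is less than
 $\epsilon\,|\alpha|\,\|u'\|\,\|T\|_\op$.
 Otherwise $\kappa_{t,i}\geq\frac12\epsilon^3\|T\|_\op$.

 \medskip\noindent{\it The matrix $A_L$.}
 Choose a unit vector $u$ orthogonal to $\C v\oplus L$, without reference to $A_0$.
 Set $\iota_\tau:=I+\tau ub^*/\|b\|$.
 The subspace $\iota_\tau(L)$ is the kernel of $A_L-\tau A_Lub^*/\|b\|$, a matrix that moves with
 speed at most $\|A\|$.
 Identify $\iota_\tau(L)$ with $L$.
 The tower now has matrices $A_{t,i}\iota_\tau$, which do not involve $A_0$, and~\eqref{Eq:w}
 becomes $A_0(\alpha v+\iota_\tau b)=0$.
 Differentiating gives~\eqref{Eq:kick} with $g=\|b\|A_0u$.
 The velocity of $x$ is thus $\|b\|\,T(A_0'u)$ plus terms that do not involve $A_0'$.
 By Lemma~\ref{L:small}(3) again, $\kappa_L\geq\epsilon^3\|T\|_\op$ outside a rare event.

 In all three cases the condition number is at least $\frac14\epsilon^4G_0$.
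\end{proof}

\subsection{The lower bound}

Our main result is now immediate.

\begin{theorem}\label{th:main}
 There is an absolute constant $C$ such that the following holds for all large $q$.
 Let $Z$ be any fixed tuple of matrices of norm one, let $2^{-q}\leq\tau_0\leq1$, and let $A$ be a
 random instance of $\mathcal P_q$.
 With probability at least $1-2^{-q}$, the path $x(A+\tau Z)$ for $0\leq\tau\leq\tau_0$ is
 $\Lambda$-long, where
 \[
   \Lambda\ =\ C^{-q}\sqrt{q!}\ =\ \exp\bigl(\Omega(n^{1/3}\log n)\bigr)\,.
 \]
 In particular, this holds for the straight-line homotopy to $A$ from any fixed start instance.
\end{theorem}

\begin{proof}
 There are at most $q^2$ conditions, so some matrix of $Z$ has norm at least $1/q$.
 Apply Proposition~\ref{P:long} to that condition with $\epsilon=8^{-q}$, using
 Lemma~\ref{L:all}.
\end{proof}

\begin{remark}
 Some of the matrices of $Z$ may be zero, and $Z$ may be random provided that it is independent
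 of $A$.
 So Theorem~\ref{th:main} applies when the reference subspaces are moved along straight lines one
 at a time, in groups, or at different rates, and in any order.
 It also applies to each side of a monodromy loop through independent random instances.
 It does not cover paths whose final direction is adapted to the target, nor homotopies that leave
 the space of instances.
 \hfill{$\diamond$}
\end{remark}

\section{Certifying reality}\label{S:real}

One use of certification is to count real solutions.
We now show that for special flags this is difficult even when there are two solutions and both
are transverse.
The problem PosSLP asks whether the integer computed by a straight-line program, starting from $1$
and using $+$, $-$, and $\times$, is positive.
It captures the Boolean power of unit-cost arithmetic over the real numbers, and it is not known
to lie in the polynomial hierarchy~\cite{ABKM}.
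We encode straight-line programs in towers.
This is in the spirit of von Staudt's constructions, which were applied to intersections of
Schubert varieties in~\cite{BV}.

Let $n=m+4$, and let $\mathcal R_n$ be the Schubert problem
$\sigma_1^{n-1}\sigma_2^{n-2}\dotsb\sigma_m^4\,\sigma_{m+2}^4$ on
$\Fl(1,\dotsc,m,m{+}2;n)$.
It is a tower followed by the problem of four lines in $\P(V/x_m)$, so it has two solutions.

\begin{theorem}\label{th:real}
 Consider the transverse instances of $\mathcal R_n$ whose matrices have entries in
 $\{0,\pm1\}$.
 \begin{enumerate}
  \item Deciding whether the two solutions are real is PosSLP-hard.
  \item For $n=2r+7$ there is such an instance whose two solutions are at distance
        $O(n\,2^{-2^{r-1}})$.
 \end{enumerate}
\end{theorem}

\begin{proof}
 Let $z_1,\dotsc,z_m,u_1,u_2,p_1,p_2$ be the coordinates of $V$, and write the rows of matrices
 as linear forms.
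 We arrange that $x_t$ is spanned by $v_1,\dotsc,v_t$, where $z_t(v_t)=1$, one coordinate
 $P\in\{p_1,p_2\}$ of $v_t$ is an integer $c_t$, and its other coordinates vanish.
 We say that $c_t$ is \demph{stored} in $P$, and we write $P'$ for the other of $p_1,p_2$.

 At stage $t$ we have $x_t=x_{t-1}\oplus\C v$, where $z_1,\dotsc,z_{t-1}$ vanish on $v$.
 For each of the $n{-}t{-}1$ coordinates $\chi\in\{z_{t+1},\dotsc,z_m,u_1,u_2,P'\}$, the matrix
 with rows $z_1,\dotsc,z_{t-1},\chi$ imposes $\chi(v)=0$.
 The remaining matrix is of one of two kinds.
 \begin{itemize}
  \item For $\epsilon_0,\dotsc,\epsilon_{t-1}\in\{0,\pm1\}$, the rows $z_l+\epsilon_lz_t$ for
    $l<t$ and $p_1+p_2-\epsilon_0z_t$ give $c_t=\epsilon_0+\sum_l\epsilon_lc_l$.
  \item If $c_i$ is stored in $P$ and $c_j$ in $P'$, the rows $z_l$ for $l<t$ with $l\neq i,j$,
    together with $z_j-z_t$, $z_i+P'$, and $P$, give $c_t=c_ic_j$.
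 \end{itemize}
 To check these, substitute $v+\sum_{l<t}\lambda_lv_l$ into the rows.
 The first $t{-}1$ rows determine the $\lambda_l$, and the last is a linear equation for $v$ in
 which $P(v)$ has coefficient one.
 The $n{-}t$ equations are thus independent, and the tower is a reduced point.
 Stages of the first kind also copy values between $p_1$ and $p_2$, so any straight-line program
 is simulated with a bounded number of stages for each operation.

 Suppose that $c_m\neq0$ is stored in $p_1$.
 Write $x_{m+2}=x_m\oplus H$, with $H$ a $2$-plane in the space with coordinates $(u,p)$.
 Three of the last four matrices consist of $z_1,\dotsc,z_m$ and the equations of $u=0$, of $p=0$,
 and of $p=u$.
 They force $H$ to be spanned by $(y,0)$ and $(0,y)$ for some $y\in\C^2$.
 The fourth has rows $z_1,\dotsc,z_{m-1}$, $z_m+u_2$, $p_1$, and $p_2-u_1$.
 It says that $H$ meets the plane $p_1=c_mu_2$, $p_2=u_1$, so that $y=(1,\pm c_m^{-1/2})$.
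 The two solutions are distinct, hence transverse, and they are real exactly when $c_m>0$.
 Given a program computing $N$, we take $c_m=2N-1$, which proves (1).

 For (2), compute $1$ and $2$ in $p_2$, square $r$ times using two stages for each squaring, and
 copy the result to $p_1$.
 Then $m=2r+3$ and $c_{m-1}=c_m=2^{2^r}$, with $c_{m-1}$ stored in $p_2$.
 For $y=(1,s)$, the annihilator of $x_{m+2}$ is spanned by the orthogonal forms
 \[
   u_2-su_1\qquad\mbox{and}\qquad
   \psi\ :=\ p_2-sp_1-\sum_t(p_2-sp_1)(v_t)\,z_t\,.
 \]
 We have $\|\psi\|\geq c_{m-1}$ and $\|d\psi/ds\|\leq1+mc_m$.
 The flag therefore moves with speed $O(n)$ as $s$ runs between the two values $\pm c_m^{-1/2}$.
\end{proof}

\begin{remark}
 The examples of Sections~\ref{S:towers} and~\ref{S:every} show that the number of solutions does
 not control the cost of continuation.
 The ratio $\delta/c$ of Theorem~\ref{th:mean} is a better guide, and it can be found by Schubert
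 calculus before any path is followed.
 We do not know whether one solution of a random instance of every Schubert problem can be
 computed in polynomial time.
 By Theorem~\ref{th:main}, such an algorithm cannot proceed by following the solution along a line
 of instances chosen independently of the target.
 \hfill{$\diamond$}
\end{remark}

\end{document}
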